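# On the Energy Barrier Implied by the Statistics of Single Vortex Nucleation Events in Superfluid ⁴He

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask what phase slip statistics imply for the vortex nucleation barrier when the number of nucleation sites and the distribution of their thresholds are unknown. For a wide class of barriers we find all cases in which the slip distribution has a temperature independent shape. If the critical velocity is also linear in temperature, the exponential slip rate follows, and the barrier is fixed uniquely in closed form. It approaches a parabola with half the coefficient obtained by Niemetz and Schoepe. For data that obey neither law we derive sharp bounds on the slope of the barrier which hold for every distribution of sites. With the published Berkeley parameters these bounds exclude the earlier parabola. The same parameters require a very large total attempt frequency.

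## 1. Introduction

Superfluid ⁴He flowing through a micro-aperture dissipates energy in discrete $2\pi$ phase slips, each caused by the nucleation of one vortex [1–3]. The velocity at which a slip occurs is random, and its distribution is the main source of information on the nucleation barrier. The Berkeley group deduced a barrier from ac and dc flow [1]. The Paris group obtained its slope from the slip rate and fixed the attempt frequency from the crossover to quantum tunneling [2,3]. Both treatments use a single barrier, as does the standard analysis of Josephson junctions [4] and of molecular rupture [5].

Niemetz and Schoepe [6] based their analysis of the Berkeley data on three observations:

1. A change of temperature shifts the distribution without changing its shape.
2. The critical velocity is linear, $v_c=v_{c0}(1-T/T_0)$.
3. The slip rate is proportional to $e^{bv}$.

Integrating $dE/dv=-bT$ along the critical line, they obtained

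$$E(v)=E_0\,(1-v/v_{c0})^2,\qquad E_0=b\,v_{c0}T_0/2=157\ \mathrm K. \tag{1}$$

They left the origin of these laws open. Schoepe later suggested an interpretation by extreme value statistics [7]. In other nucleation problems Sear has calculated the statistics produced by given distributions of sites, both without [8] and with [9] thermal activation.

Here we solve the inverse problem, assuming neither a single site nor a particular distribution of sites. We show that the third observation follows from the first two, and that these two determine the barrier exactly. We then give a reconstruction with rigorous error bounds that needs none of the three laws. Finally, we insert the parameters of Ref. [6].

## 2. Basics of Nucleation at Many Sites

Let $R(v,T)$ be the probability that no slip has occurred when the rising velocity reaches $v$. The slip rate per unit time is $\lambda=-(dv/dt)\,\partial_v\ln R$. At a fixed ramp rate, a temperature independent shape of $R$ therefore implies one of $\lambda$. We set $k_B=1$ and $\beta=1/T$.

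We consider independent sites with Arrhenius rates. Their barriers do not depend on $T$, and their attempt frequencies depend on neither $T$ nor $v$. A site whose barrier vanishes at the threshold velocity $u$ has the barrier $U(u-v)$. Let $n(du)$ be the summed attempt frequency of the sites with thresholds in $du$. Then

$$\lambda(v,T)=\int e^{-\beta U(u-v)}\,n(du). \tag{2}$$

The positive measure $n$ is arbitrary. It may describe one site, several sites or a continuum.

We take $U(x)=0$ for $x\le0$. On $x\ge0$ we assume that $U$ is continuously differentiable and convex, and for $x>0$ that it is positive with $\ln U$ concave. This class contains all powers $x^\mu$ with $\mu\ge1$, including Eq. (1) and the $3/2$ law of a cubic potential. The ratio

$$q(x)=U(x)/U'(x)$$

is then nondecreasing, with $0<q(x)\le x$ for $x>0$.

Let $x(E)$ be the inverse of $U$ on $x\ge0$, and put $M(u)=n((-\infty,u])$. Equation (2) is equivalent to

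$$\lambda(v,T)=\beta\int_0^\infty e^{-\beta E}\,M\bigl(v+x(E)\bigr)\,dE. \tag{3}$$

We shall use that a Laplace transform is analytic inside its range of convergence, and that its values on an interval determine the original function almost everywhere [10].

Brackets will denote the average over sites, weighted by their contributions to Eq. (2). Differentiation gives

$$\partial_v\ln\lambda=\beta\langle U'\rangle,\qquad \partial_\beta\ln\lambda=-\langle U\rangle,\qquad \partial_\beta^2\ln\lambda=\langle U^2\rangle-\langle U\rangle^2. \tag{4}$$

The second relation is Tolman's interpretation of the activation energy [11].

## 3. Analysis of the Slip Rate

### 3.1 Temperature independent shape

Consider a rectangle, however small, given by $v\in V=(v_1,v_2)$ and $T_1<T<T_2$. Suppose that on it $\lambda$ is finite, increases strictly with $v$, and has the form

$$\lambda(v,T)=F\bigl(v-v_c(T)\bigr), \tag{5}$$

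where $v_c$ is continuously differentiable and $F$ is unknown.

In both cases below $\lambda$ is differentiable, in the second after smoothing. With $\alpha(T)=-dv_c/dT$ we then have

$$\partial_T\lambda=\alpha(T)\,\partial_v\lambda. \tag{6}$$

Up to powers of $\beta$, both derivatives are Laplace transforms, and $\partial_v\lambda>0$. Their ratio is thus analytic for $0<T<T_2$. It is independent of $v\in V$ for $T_1<T<T_2$, and hence on the whole range, where Eq. (6) now defines $\alpha$. This continuation is a property of Eq. (2) and assumes nothing about experiments at low temperature.

**First case: no threshold lies in $V$.** Let $u_0\ge v_2$ be the lowest point of the support of $n$ above $V$. Equation (6) reads

$$T\alpha(T)=\frac{\int q\,U'e^{-\beta U}\,n(du)}{\int U'e^{-\beta U}\,n(du)},$$

where the argument is $u-v$ and the integrals run over $u\ge u_0$. For $T\to0$ the weight concentrates at $u_0$, and the right side tends to $q(u_0-v)$. The left side does not contain $v$. Hence $q$ equals a constant $a$ on the interval $(u_0-v_2,\,u_0-v_1)$.

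Put $x_1=\sup\{x:q(x)=a\}$. Only thresholds $u>v+x_1$ contribute to $T\alpha-a$, and they contribute positively. Such thresholds therefore exist either for all $v\in V$ or for none.

Suppose they exist, and let $y(v)\ge x_1$ be the infimum of $u-v$ over them. For $T\to0$,

$$-T\ln(T\alpha-a)\;\longrightarrow\;U\bigl(y(v)\bigr)-U(u_0-v),$$

and this limit must be independent of $v$. Thus $y$ decreases strictly, so that $y(v)>x_1$ throughout $V$. No threshold lies strictly between $v+x_1$ and $v+y(v)$, which gives $y(v+h)=y(v)-h$ for small $h>0$. Differentiating the limit from the right yields $U'(y(v))=U'(u_0-v)$. This is impossible, because $U'=U/a$ increases strictly from $u_0-v$ to $x_1$ and does not decrease afterwards.

We conclude that $T\alpha=a$, and that $U(x)=U_0e^{x/a}$ at all positive distances $x=u-v$ that occur.

**Second case: some thresholds lie in $V$.** Choose a smooth function $\varphi$ that is positive on $(0,\delta)$ and zero elsewhere, and replace $\lambda$ by $\int\lambda(v+t,T)\varphi(t)\,dt$. This preserves Eqs. (2) and (5) with the same $U$ and $v_c$, and it shortens $V$ by $\delta$.

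The thresholds now have a smooth density $m=M'$, which for small $\delta$ is not identically zero on $V$. Every derivative of the new $M(u)$ is bounded by a constant times the old $M(u+\delta)$, so we may differentiate under the integrals. Equations (2) and (3) give

$$\partial_T\lambda=\beta^2\!\int_0^\infty\! Ue^{-\beta U}m(v+x)\,dx,\qquad \partial_v\lambda=\beta\!\int_0^\infty\! U'e^{-\beta U}m(v+x)\,dx.$$

The $v$ derivative of their ratio vanishes. Writing this condition as a double integral and symmetrizing, we obtain, for all large $\beta$,

$$\int_0^\infty\!\!\int_0^\infty U'(x)U'(y)\,[q(x)-q(y)]\,W(x,y)\,e^{-\beta[U(x)+U(y)]}\,dx\,dy=0, \tag{7}$$

$$W(x,y)=m'(v+x)\,m(v+y)-m(v+x)\,m'(v+y).$$

Assume that $m(v)>0$ and $(\ln m)''(v)\ne0$ at some $v\in V$. On a small square $0<x,y<\ell$, the ratio $W/(x-y)$ is then nonzero and of fixed sign for $x\neq y$. Since $q$ is nondecreasing, the integrand of Eq. (7) does not change sign on this square. Since $q$ is positive and tends to zero at the origin, the integrand does not vanish identically on any smaller square at the origin.

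Choose $\varepsilon$ with $2U(\varepsilon)<U(\ell)$. The square of side $\ell$ contributes at least $c\,e^{-2\beta U(\varepsilon)}$ in modulus, with $c>0$. The remaining region contributes $O(e^{-\beta U(\ell)})$. This contradicts Eq. (7) for large $\beta$.

Therefore $(\ln m)''=0$ wherever $m>0$ in $V$. An exponential cannot reach zero continuously, so $m(u)=Ce^{bu}$ on all of $V$, with $C>0$ and some real $b$.

To extend this to higher thresholds, consider

$$\psi=\partial_v^2\lambda-b\,\partial_v\lambda=\beta\int_0^\infty e^{-\beta E}\,(m'-bm)\bigl(v+x(E)\bigr)\,dE.$$

This function also obeys Eq. (6), so it is constant along the curves $v+\int_0^T\alpha\,dT'=\text{const}$. The integral of $\alpha$ is finite, because $\lambda(v,T)-M(v)=\int_0^T\alpha\,\partial_v\lambda\,dT'$ and $\partial_v\lambda\to m(v)>0$ as $T\to0$.

For given $v\in V$ and small $T$, the curve through $(v,T)$ reaches $T=0$ inside $V$. There $\psi=m'-bm=0$. Hence $\psi(v,T)=0$ for all small $T$, and uniqueness of the Laplace transform gives $m'=bm$ on $(v,\infty)$.

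Smoothings with two different functions commute, so $b$ is the same for all $\varphi$. Letting $\delta\to0$ with $\int\varphi=1$, we find $n(du)=Ce^{bu}du$ for $u>v_1$. For $b\ne0$, Eq. (3) becomes

$$\lambda=\lambda_0+\frac Cb\,e^{bv}\,G(T),\qquad G(T)=\beta\int_0^\infty e^{\,b\,x(E)-\beta E}\,dE, \tag{8}$$

where $\lambda_0$ is a constant background. For $b=0$ the rate is linear in $v$, with slope $C$.

Conversely, substitution shows that the rates found in both cases have the form (5). The classification is therefore complete.

**Result 1.** *The rate (2) has a temperature independent shape if and only if one of the following holds.*

*(a) No threshold lies in $V$, and the barrier is exponential at all positive distances that occur. Then $v_c=\mathrm{const}-a\ln T$, whatever the distribution of thresholds.*

*(b) The thresholds above $v_1$ have the density $Ce^{bu}$. Then $\partial_v\lambda\propto e^{bv}$ with temperature independent $b$, whatever the barrier.*

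Case (b) resembles the classical characterization of exponentials by translation invariant certainty equivalents [12].

### 3.2 The exact barrier

Now let $v_c=v_{c0}-\alpha T$ with constant $\alpha=v_{c0}/T_0>0$. This excludes case (a). We also set aside $b=0$, since the measured rate is far from linear in $v$.

Equations (6) and (8) give $dG/dT=b\alpha G$. As $G\to1$ for $T\to0$, we have $G=e^{b\alpha T}$. Distributions of barriers are commonly obtained by Laplace inversion [13], and here the inversion is explicit. From $\beta\int_0^\infty e^{-\beta E}E^k\,dE=k!\,T^k$ we find

$$e^{b\,x(E)}=\sum_{k\ge0}\frac{(b\alpha E)^k}{(k!)^2}.$$

For $b<0$ the sum is a Bessel function $J_0$, which changes sign. Hence $b>0$, and

$$u-v=\frac1b\,\ln I_0\!\left(2\sqrt{b\alpha E}\right). \tag{9}$$

We must check that this barrier belongs to our class. The product formula for $I_0$ in terms of the positive zeros $j_k$ of $J_0$ [14] gives

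$$x(E)=\frac1b\sum_k\ln\!\left(1+\frac{4b\alpha E}{j_k^2}\right).$$

Thus $x(E)$ is concave and $q=E\,x'(E)$ is increasing, as required. The limiting forms are

$$U(x)\simeq\frac x\alpha\quad(bx\ll1),\qquad U(x)\simeq\frac{b}{4\alpha}\,x^2\quad(bx\gg1). \tag{10}$$

**Result 2.** *Suppose that the shape is temperature independent, that $v_c$ is linear in $T$, and that the rate is not linear in $v$. Then the rate is exponential in $v$ up to a constant background, and the barrier is given by Eq. (9). This barrier, with the threshold density $Ce^{bu}$, reproduces both laws exactly.*

In the notation of Eq. (1), the limiting parabola has $E_0=b\,v_{c0}T_0/4$, half the earlier value.

If the exponential rate $\lambda=\lambda_ce^{b(v-v_c)}$ is taken as given, even the common shape of the barriers need not be assumed. For arbitrary sites let $N(v,E)$ be the summed attempt frequency of those whose barrier is at most $E$. Then $\lambda=\beta\int_0^\infty e^{-\beta E}N\,dE$, and the same inversion gives

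$$N(v,E)=\lambda_c\,e^{b(v-v_{c0})}\,I_0\!\left(2\sqrt{b\alpha E}\right),\qquad v\in V.$$

This is continuous and strictly increasing in $E$, so no finite set of sites obeys the laws exactly. If the barrier curves of different sites do not cross, $N$ is constant along each of them. Each curve is then again given by Eq. (9).

### 3.3 Bounds from local data

Laplace inversion is sensitive to small errors, and real data obey no law exactly. We therefore drop Eq. (5) and use only a few local quantities.

Define $v_c(T)$ by a fixed rate, $\lambda(v_c,T)=\lambda_c$, and let $L=\ln\lambda$ be twice continuously differentiable near this curve. On the curve put

$$b=\partial_vL>0,\qquad s=\partial_v^2L,\qquad \alpha=-dv_c/dT,\qquad g=b\alpha T.$$

All four may depend on $T$. Differentiation along the curve gives $\partial_TL=b\alpha$. By Eq. (4), the mean height of the barriers being crossed is

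$$E_*=\langle U\rangle=b\alpha T^2. \tag{11}$$

This is the analogue of the Conrad–Wiedersich relation of crystal plasticity [15].

A second differentiation along the curve gives

$$\frac{db}{dT}=\partial_v\partial_TL-\alpha s,\qquad \frac{d(b\alpha)}{dT}=\partial_T^2L-\alpha\,\partial_v\partial_TL.$$

We eliminate the mixed derivative and use $\partial_\beta^2L=T^4\partial_T^2L+2T^3\partial_TL$. The relative variance of the heights is then

$$\eta^2\equiv\frac{\langle U^2\rangle-E_*^2}{E_*^2}=\frac{s}{b^2}+\frac1g\,\frac{d\ln(\alpha b^2T^2)}{d\ln T}. \tag{12}$$

The right side contains only measurable quantities.

Let $p(E)=U'(x(E))$ be the slope of the barrier at height $E>0$, and put $p(0)=0$. Equation (4) says that $\langle p(U)\rangle=bT$. By our assumptions $p$ is nondecreasing and $p(E)/E=1/q$ is nonincreasing. Hence

$$p(E_*)\min(1,E/E_*)\;\le\;p(E)\;\le\;p(E_*)\max(1,E/E_*).$$

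The positive and negative parts of $U-E_*$ have equal averages. Each equals $\frac12\langle|U-E_*|\rangle$, which is at most $\frac12\eta E_*$. Averaging the inequality therefore gives, for $\eta<2$,

$$\frac{bT}{1+\eta/2}\;\le\;p(b\alpha T^2)\;\le\;\frac{bT}{1-\eta/2}. \tag{13}$$

For $\eta<1$ both bounds are attained by two sites that contribute equally and have heights $(1\pm\eta)E_*$. For the lower bound take $p\propto\max(1,E/E_*)$. For the upper bound take $p\propto\min(1,E/E_*)$ above the lower height, continued as a constant below it.

For a power law $U\propto x^\mu$ the error is of second order in $\eta$. In this case $p\propto E^\theta$ with $\theta=1-1/\mu$. Jensen's inequality gives $\langle U^\theta\rangle\le E_*^\theta$, and Hölder's inequality gives $\langle U\rangle^{2-\theta}\le\langle U^\theta\rangle\langle U^2\rangle^{1-\theta}$. Together they yield

$$bT\;\le\;p(b\alpha T^2)\;\le\;bT\,(1+\eta^2)^{1/\mu}. \tag{14}$$

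Finally, the total attempt frequency $\Gamma_{\rm tot}=\int n(du)$ equals $\lambda_c\langle e^{\beta U}\rangle$. By Jensen's inequality,

$$\Gamma_{\rm tot}\;\ge\;\lambda_c\,e^{g}, \tag{15}$$

with equality exactly when $\eta=0$. This last bound does not need a common barrier shape.

**Result 3.** *For every distribution of thresholds, the slope of the barrier at the height $b\alpha T^2$ obeys Eq. (13), with $\eta$ given by Eq. (12). For $\eta<1$ no better bounds follow from $b$, $\alpha$ and $\eta$ at that temperature.*

Where $E_*$ increases with $T$, integration encloses the barrier curve itself, because $dx$ lies between $(1\mp\eta/2)\,dE_*/(bT)$. The usual single barrier analysis is the special case $\eta=0$.

These relations also locate the difficulty with Eq. (1). For one site, Eq. (15) makes $g$ independent of $T$, whereas constant $b$ and $\alpha$ give $g\propto T$. Reference [6] compares the exponent of the rate with $-[E(v)-E(v_c)]/T$. This implicitly introduces a temperature dependent attempt frequency $\lambda_ce^{g/2}$.

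With constant attempt frequencies, sites of higher threshold must take over as $T$ rises. Their distance from threshold grows as $dx\simeq dE_*/(bT)=2\alpha\,dT$, while that of a fixed site grows as $\alpha\,dT$. This is the origin of the factor of two in Eq. (10).

## 4. Data Analysis

We use only the Berkeley parameters given in Ref. [6]:

- $b=20.5$ s/m;
- $v_{c0}=6.24$ m/s and $T_0=2.45$ K, so that $\alpha=2.55$ m s⁻¹ K⁻¹;
- $\lambda_c=2.0$ s⁻¹, from a failure rate of 14.3 s/m and a ramp of 0.14 m/s².

As in that work, $v$ is the amplitude of the oscillating flow. For an exponential rate, averaging over a cycle contributes a temperature independent factor close to $(2/\pi bv)^{1/2}$. This changes $b$ by less than 0.6%, and we neglect it.

With $s=0$ and constant $b$ and $\alpha$, Eq. (12) gives $\eta^2=2/g$. The resulting values are listed below. Slopes refer to the height $E_*$ and are in K s/m.

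| | 0.46 K | 0.79 K |
|---|---|---|
| $g$ | 24.0 | 41.2 |
| $E_*$ (K) | 11.0 | 32.6 |
| $\eta$ | 0.29 | 0.22 |
| Slope allowed by Eq. (13) | 8.2–11.0 | 14.6–18.2 |
| Slope of Eq. (9) | 9.5 | 16.3 |
| Slope of Eq. (1) | 13.3 | 22.9 |
| Lower bound on $\Gamma_{\rm tot}$ (s⁻¹) | $5\times10^{10}$ | $1.6\times10^{18}$ |

The parabola (1) has the slope $\sqrt2\,bT$ at the height $E_*$. It lies outside the allowed range at both temperatures, for every distribution of sites. Admitting it would need $\eta^2\ge0.34$, about four and seven times the respective values.

For a power law barrier we can apply Eq. (14) at both temperatures. With $r=\ln(0.79/0.46)=0.541$, the ratio of the two slopes gives

$$r-0.080\,(1-\theta)\;\le\;2r\theta\;\le\;r+0.047\,(1-\theta),$$

that is, $1.85\le\mu\le2.09$. A nearly quadratic dependence thus survives. For $\mu=2$, however, Eq. (14) confines $E_0$ to 78–82 K, instead of 157 K.

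These numbers carry two reservations. First, Ref. [6] gives no uncertainties, and its evidence for a constant shape consists of two temperatures. A single site belonging to case (a) of Result 1, with $a=1.55$ m/s, reproduces the shift between the two distributions. Its $v_c(T)$ departs from the straight line by at most 0.06 m/s between them. Choosing between cases (a) and (b) in this range therefore requires $v_c(T)$ to better than 1%. The Paris group reports a width that does vary with temperature [2]. For such data Result 3 is the appropriate tool.

Second, the bound on $\Gamma_{\rm tot}$ is severe. With the Paris attempt frequency of $2\times10^{10}$ Hz per site [2], a few sites would suffice for the bound at 0.46 K, but about $10^8$ are needed at 0.79 K. The estimate is exponentially sensitive to $b\alpha$. If so many sites are considered impossible, then either the parameters at 0.79 K are inaccurate or the nucleation is not described by temperature independent barriers and attempt frequencies.

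## 5. Conclusion

Within the model of independent Arrhenius sites, a temperature independent slip distribution has exactly two possible origins: an exponential barrier or an exponential distribution of thresholds. A linear critical velocity selects the second. This accounts for the exponential slip rate and fixes the barrier as Eq. (9), which is linear at threshold and tends to a parabola with half the previously proposed coefficient. Without these laws, the critical velocity and the slope and curvature of the logarithmic slip rate still bound the barrier sharply, whatever the distribution of sites.

We have not derived the threshold distribution or the linear critical velocity from vortex dynamics. The most direct experimental test is to measure $g=bT\,|dv_c/dT|$ at a fixed slip rate over a range of temperatures. A single site with a fixed attempt frequency requires $g$ to be constant, whereas Eq. (9) requires it to be proportional to $T$.
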